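\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=15cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\QF}{\mathrm{QF}}
\newcommand{\HQD}{\mathrm{HQD}}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\Schw}{Schw}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp bounds for Bers projective structures]{Sharp bounds for the Schwarzian of Bers projective structures}
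\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Emam showed that each Bers metric on a closed surface determines a ball inside a Bers slice, and asked which metric with given holonomy gives the largest ball. We determine the largest radius up to a universal factor everywhere, and exactly to first order at the Fuchsian locus.

We deduce that a point of a Bers slice at Teichm\"uller distance $d$ from the center is at distance at least $c\exp(-\frac\pi2e^{d})$ from the boundary, with $c>0$ universal. Up to the value of $c$, no better bound holds in all genera. Lastly, we show that the best constant in Ahlfors' univalence criterion for $Q$-quasidisks has order $e^{-\pi Q/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be an oriented closed surface of genus at least $2$. Simultaneous uniformization \cite{Bers} identifies the quasi-Fuchsian space $\QF(S)$ with $\mathcal T(S)\times\mathcal T(\overline S)$. The Schwarzian derivative embeds each slice $\{[c_1]\}\times\mathcal T(\overline S)$ as a bounded domain $\mathcal S^+_{[c_1]}$ in the space $\HQD(c_1)$ of holomorphic quadratic differentials.

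This paper concerns the distance from a point of $\mathcal S^+_{[c_1]}$ to the boundary. We start from the lower bound that El Emam \cite{ElEmam} obtained with Bers metrics, and we sharpen it as follows.
\begin{itemize}
\item We give an explicit bound that depends only on the Teichm\"uller distance between the two conformal structures, and we prove that its order is optimal.
\item We construct a Bers metric that maximizes El Emam's bound up to a universal factor, and we relate the maximum to Thurston's asymmetric distance.
\item We find the order of the best constant in Ahlfors' univalence criterion.
\end{itemize}

Throughout, $c$ and $C$ denote positive \emph{universal} constants, which may change from line to line. In particular they do not depend on the genus. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

\subsection{The radius of a Bers metric}

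Let $c_1$ and $\overline{c_2}$ be complex structures on $S$ and $\overline S$, and let $X=([c_1],[\overline{c_2}])\in\QF(S)$. They determine a quasi-Fuchsian group $\Gamma$, with limit set $\Lambda$ and domain of discontinuity $\Omega^+\sqcup\Omega^-$, and equivariant biholomorphisms $f_1\colon(\widetilde S,c_1)\to\Omega^+$ and $\overline{f_2}\colon(\widetilde S,\overline{c_2})\to\Omega^-$. The associated \textbf{Bers metric} \cite{BE,ElEmam} and its area form are
\[
g=g(c_1,\overline{c_2})=-\frac{4\,df_1\cdot d\overline{f_2}}{(f_1-\overline{f_2})^2},\qquad
dA_g=-\frac{2i\,df_1\wedge d\overline{f_2}}{(f_1-\overline{f_2})^2}.
\]
We give $\HQD(c_1)$ the $L^\infty$-norm of the hyperbolic metric $g_0=g(c_1,\overline{c_1})$. We write $\Schw_+(X)\in\mathcal S^+_{[c_1]}$ for the Schwarzian of $f_1$ in the Fuchsian coordinate, and we set
\[
\delta(X):=\dist\big(\Schw_+(X),\partial\mathcal S^+_{[c_1]}\big).
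\]

\begin{theorem}[{\cite[Theorem 6.2 and its proof, Corollary 6.3]{ElEmam}}]\label{thm:source}
Let $\mu$ be the Beltrami coefficient of $c_2$ with respect to $c_1$, and put
\[
R(g):=\frac12\min_S\Big((1-|\mu|)\Big|\frac{dA_g}{dA_{g_0}}\Big|\Big).
\]
Then $g+q$ is a Bers metric for every $q\in\HQD(c_1)$ with $\|q\|<2R(g)$, and $\delta(X)\ge R(g)$.
\end{theorem}

The number $R(g)$ is not a function of $X$: an isotopy of $\overline{c_2}$ can make it arbitrarily small (see Lemma \ref{lem:lip}). Remark 6.7 of \cite{ElEmam} asks how to maximize it. We therefore define
\[
R^*(X):=\sup\big\{R\big(g(c_1,\overline{c_2}')\big)\ \big|\ \overline{c_2}'\text{ isotopic to }\overline{c_2}\big\}.
\]

\subsection{The sharp bound in terms of the Teichm\"uller distance}

Let $d_T(X)$ be the Teichm\"uller distance between $[c_1]$ and $[c_2]$, that is, half the logarithm of the least quasiconformal dilatation. Our main result is the following. It combines Theorem \ref{thm:reflection}, Theorem \ref{thm:Mupper}, and Propositions \ref{prop:example} and \ref{prop:covers}.

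\begin{alphatheorem}\label{thm:A}
For every $S$ and every $X\in\QF(S)$, there is a Bers metric $g$ with holonomy $X$ such that
\[
\delta(X)\ \ge\ R(g)\ \ge\ c\,\exp\Big(-\frac\pi2\,e^{d_T(X)}\Big).
\]
Conversely, for every $d\ge0$ there are a closed surface $S$ and $X\in\QF(S)$ with $d_T(X)\le d$ and
\[
\delta(X)\le C\exp\Big(-\frac\pi2\,e^{d}\Big).
\]
\end{alphatheorem}

In particular, the local parametrization $q\mapsto[g+q]$ of the Bers slice introduced in \cite{ElEmam} is defined, for this metric, on a ball of explicit radius.

\subsection{The optimal Bers metric}

We can estimate $R^*(X)$ from both sides at each single point. Let $\Omega\subset\CP$ be a Jordan domain, with metric $ds=\lambda_\Omega|dz|$ of curvature $-1$, and let $A=\{1\le|z|\le2\}$. We define
\begin{equation}\label{eq:M}
M(\Omega):=\sup_{\Omega'}\int_{\gamma\cap A}\lambda_{\Omega'}\,ds .
\end{equation}
Here $\Omega'$ ranges over the M\"obius images of $\Omega$ with $0,\infty\in\partial\Omega'$, the curve $\gamma$ is the geodesic of $\Omega'$ from $0$ to $\infty$, and $ds$ is its hyperbolic arclength. Since $1/\lambda_{\Omega'}$ is comparable to the distance from $\partial\Omega'$, this invariant is large when a geodesic runs through a narrow passage.

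\begin{alphatheorem}\label{thm:B}
For every $X\in\QF(S)$,
\[
\frac{c}{M(\Omega^+)}\ \le\ R^*(X)\ \le\ \inf_{X'}\delta(X')\ \le\ \frac{C}{M(\Omega^+)},
\]
where $X'$ ranges over the lifts of $X$ to the finite covers of $S$.
\end{alphatheorem}

The metric that gives the first inequality is built in Section \ref{sec:barycenter}, by inserting a weight in the barycentric construction of Douady and Earle \cite{DE}. On a suitable finite cover, its radius is thus the true distance to the boundary, up to a universal factor.

Near the Fuchsian locus there is a more precise answer. Let $L(X)$ be the infimum of the hyperbolic Lipschitz constants of the diffeomorphisms $(S,c_2)\to(S,c_1)$ isotopic to the identity. Its logarithm is Thurston's asymmetric distance \cite{Thurston}.

\begin{alphatheorem}\label{thm:C}
There is a constant $C_{[c_1]}$, depending only on $[c_1]$, such that
\[
\frac1{2L(X)}-C_{[c_1]}\,d_T(X)^2\ \le\ R^*(X)\ \le\ \frac1{2L(X)}.
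\]
\end{alphatheorem}

Some questions remain open. We do not find the best values of $c$ and $C$, nor an exact maximizer of $R$. The examples in Theorem \ref{thm:A} have genus depending on $d$, so a better bound may hold on a fixed surface. We also do not know whether $\delta(X)\lesssim R^*(X)$ without passing to a cover.

\subsection{Ahlfors' univalence criterion}

For $q$ holomorphic on $\Omega$, let $\|q\|=\sup|q|/\lambda_\Omega^2$. The \textbf{inner radius of univalence} $\sigma(\Omega)$ is the supremum of the $s\ge0$ such that every locally injective meromorphic function $h$ on $\Omega$ with $\|\Schw(h)\|\le s$ is injective. A \textbf{$Q$-quasidisk} is the image of a disk under a $Q$-quasiconformal homeomorphism of $\CP$.

Ahlfors \cite{Ahlfors} proved that $\sigma(\Omega)\ge\eps(Q)>0$ for $Q$-quasidisks, and Gehring \cite{Gehring} proved that a simply connected domain with $\sigma>0$ is a quasidisk. Ahlfors' method attaches a lower bound for $\sigma(\Omega)$ to each quasiconformal reflection in $\partial\Omega$, see \cite[III.5]{Lehto} and \cite{Sugawa}. The radius $R(g)$ is this Ahlfors--Lehto bound for the reflection $\overline{f_2}\circ f_1^{-1}$. Earle and Nag \cite{EN} used the Douady--Earle extension to obtain equivariant reflections with estimates depending only on $Q$. Hence the existence of \emph{some} genus-independent bound in Theorem \ref{thm:A} is classical.

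The exact value of $\sigma$ is known for special domains, such as sectors and regular polygons (see \cite{MVW}). To our knowledge, the order of the best $\eps(Q)$ had not been determined, and it was not known that the Ahlfors--Lehto bound recovers $\sigma(\Omega^+)$ up to a universal factor. We prove the latter together with Theorem \ref{thm:B}. For the former we have the following.

\begin{alphatheorem}\label{thm:D}
For all $Q\ge1$,
\[
\inf\{\sigma(\Omega)\ |\ \Omega\text{ is a $Q$-quasidisk}\}\ \asymp\ e^{-\pi Q/2}.
\]
\end{alphatheorem}

\section{Background and notation}

\subsection{The hyperbolic metric}

Gradients and norms of differentials are taken in the hyperbolic metrics. Let $\Omega$ be a Jordan domain with $\infty\notin\Omega$, and write $\lambda=\lambda_\Omega$. The theorems of Koebe and Bieberbach \cite[Chapter 1]{Pommerenke} give
\begin{equation}\label{eq:koebe}
\lambda(z)\ge\frac1{2|z-p|},\qquad \big|\nabla\log|z-p|\big|\le2,\qquad|\nabla\log\lambda|\le2\qquad(p\in\C\setminus\Omega).
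\end{equation}
We denote by $\Sigma$ the strip $\{|\mathrm{Im}\,\zeta|<\pi/2\}$. Its hyperbolic density is at least $1$, with equality on $\R$. For each geodesic $\gamma$ of $\Omega$ there is a conformal map $f\colon\Sigma\to\Omega$ such that $f|_\R$ parametrizes $\gamma$ by arclength. On $\R$ we then have $|f'|=1/(\lambda\circ f)$.

\subsection{Moduli of curve families}\label{sec:moduli}

We refer to \cite{AhlforsBook,LV} for the following facts. The modulus $\Mod\mathcal F$ of a curve family is the infimum of the areas of the conformal metrics that give length at least $1$ to each of its curves. A $Q$-quasiconformal map changes it by a factor at most $Q$.

In the annulus $\{r_1<|z|<r_2\}$, the concentric circles have modulus $\frac1{2\pi}\log\frac{r_2}{r_1}$, and the curves joining the two boundary circles have the reciprocal modulus. The vertical segments of $\Sigma$ over a set of measure $m$ have modulus $m/\pi$.

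If a ring conformally equivalent to $\{1<|z|<e^D\}$ separates $\{1,p\}$ from $\{0,\infty\}$, then Teichm\"uller's module theorem gives
\begin{equation}\label{eq:teich}
e^D\le16\Big(1+\frac1{|p-1|}\Big).
\end{equation}

\subsection{Quasi-Fuchsian groups}

Among the holomorphic quadratic differentials of finite norm on the unit disk $\D$, the interior of the set of Schwarzians of injective maps is the universal Teichm\"uller space \cite{Gehring}. Its elements that are invariant under the Fuchsian group of $c_1$ form $\mathcal S^+_{[c_1]}$ (\cite{Tukia}, see also \cite{DE}). By the chain rule for the Schwarzian,
\begin{equation}\label{eq:sigmadelta}
\sigma(\Omega^+)\le\delta(X).
\end{equation}

\begin{lemma}\label{lem:midpoint}
The domain $\Omega^+$ is an $e^{d_T(X)}$-quasidisk.
\end{lemma}
\begin{proof}
Let $[c_0]$ be the midpoint of the Teichm\"uller segment from $[c_1]$ to $[c_2]$. The Teichm\"uller maps from $c_0$ to $c_1$ and from $\overline{c_0}$ to $\overline{c_2}$ have dilatation $e^{d_T(X)}$. Lift their Beltrami coefficients to the two half-planes and solve the Beltrami equation. The solution conjugates the Fuchsian group of $c_0$ to a group representing $X$.
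\end{proof}

\section{Bers metrics and Lipschitz reflections}

\subsection{The radius as a Lipschitz constant}

Write $\lambda_\pm$ for the densities of $\Omega^\pm$, and consider the M\"obius invariant function
\[
U(z,w):=\tfrac14\,\lambda_+(z)\lambda_-(w)|z-w|^2,\qquad(z,w)\in\Omega^+\times\Omega^-.
\]
We say that the coordinate is \textbf{normalized at $w$} if $w=\infty$ and $\Lambda$ has logarithmic capacity $1$. In that case $U(z,w)=\lambda_+(z)/2$ is the reciprocal of the conformal radius of $\Omega^+$ at $z$. Moreover, $\Omega^+$ has diameter at most $4$ and area at most $\pi$, so its conformal radius is at most $1$. By \eqref{eq:koebe} and by symmetry,
\begin{equation}\label{eq:U}
U\ge1,\qquad|\nabla_z\log U|\le2,\qquad|\nabla_w\log U|\le2 .
\end{equation}

\begin{lemma}\label{lem:lip}
As $\overline{c_2}$ varies in its isotopy class, $F=f_1\circ\overline{f_2}^{\,-1}$ ranges over all the $\Gamma$-equivariant diffeomorphisms $\Omega^-\to\Omega^+$. Moreover,
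\begin{equation}\label{eq:lip}
\frac1{2R(g)}=\max_{w\in\Omega^-}U(F(w),w)\,\|dF_w\| .
\end{equation}
\end{lemma}
\begin{proof}
If $F$ is any equivariant diffeomorphism, then $\overline{f_2}^{\,-1}\circ F^{-1}\circ f_1$ commutes with the deck group. It descends to a diffeomorphism of $S$ that is homotopic, hence isotopic, to the identity. Pulling back $\overline{c_2}$ by it replaces $\overline{f_2}$ with $F^{-1}\circ f_1$. This proves the first claim.

In the coordinate $z=f_1$, put $G=F^{-1}$. Then $|\mu|=|G_z|/|G_{\overline z}|$ and $|dA_g/dA_{g_0}|=4|G_{\overline z}|/(\lambda_+^2|z-G|^2)$. At $w=G(z)$ we have
\[
\|dF_w\|=\frac{\lambda_+(z)}{\lambda_-(w)\,(|G_{\overline z}|-|G_z|)}.
\]
Hence $(1-|\mu|)\,|dA_g/dA_{g_0}|=1/(U\|dF\|)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

The upper bound follows from \eqref{eq:lip} and $U\ge1$. For the lower bound we may assume that $d=d_T(X)$ is small and positive. In this proof only, the implied constants depend on $[c_1]$.

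Represent $X$ by the Bers metric $g_0+q$, where $q=-2\Schw_+(X)$, so that $\|q\|=O(d)$. This is the Ahlfors--Weill representative: $f_1$ solves a Schwarzian equation and $\overline{f_2}$ is obtained from its osculating map \cite[Section 4.2]{ElEmam}. These two maps and the hyperbolic metric $h_q$ of $c_2$ depend smoothly on $q$, with $h_0=g_0$. So $U(f_1(p),\overline{f_2}(p'))$ is a smooth deck-invariant function of $(q,p,p')$. It attains its minimum $1$ when $q=0$ and $p=p'$. Near that set, therefore,
\begin{equation}\label{eq:Uquad}
U(f_1(p),\overline{f_2}(p'))=1+O\big(d^2+\dist_{g_0}(p,p')^2\big).
\end{equation}

Choose a diffeomorphism $\phi\colon(S,h_q)\to(S,g_0)$, isotopic to the identity, with Lipschitz constant at most $L(X)+d^2$. Since $h_q=g_0+O(d)$, it is a $(1+O(d))$-Lipschitz self-map of $(S,g_0)$. We claim that its lift commuting with the deck group moves each point by $O(d)$.

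For a nontrivial deck transformation $T$, the function $\ell_T(p)=\dist_{g_0}(p,Tp)$ is smooth and convex, and it increases with the distance from the axis of $T$. The axes are dense among the geodesics. Hence for each unit vector $v$ at a point $p$ there is $T$ with $\partial_v\ell_T>0$. By compactness of the unit tangent bundle of $S$, we can arrange that $\partial_v\ell_T\ge a$ and $\ell_T(p)\le b$, where $a,b>0$ depend only on $[c_1]$. Taking $v$ in the direction of $\phi(p)$, we get
\[
\ell_T(p)+a\dist_{g_0}(p,\phi(p))\le\ell_T(\phi(p))\le(1+O(d))\,\ell_T(p),
\]
which proves the claim.

Now apply \eqref{eq:lip} and \eqref{eq:Uquad} to $F=f_1\circ\phi\circ\overline{f_2}^{\,-1}$. We obtain $1/(2R^*(X))\le L(X)+O(d^2)$, as required.\qed

\subsection{An upper bound for the inner radius}

\begin{prop}\label{prop:upper}
Every quasidisk satisfies $M(\Omega)\lesssim1/\sigma(\Omega)$. In particular, $M(\Omega)$ is finite.
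\end{prop}
\begin{proof}
Assume that $0,\infty\in\partial\Omega$, and let $\gamma$ be the geodesic from $0$ to $\infty$. Let $p_1,p_2,p_3$ be the first points of $\gamma$ of modulus $\frac18,\frac14,\frac12$, and let $p_4$ be its last point of modulus $4$. Then $\gamma\cap A$ lies in the geodesic segment $[p_3,p_4]$. By \eqref{eq:koebe}, each $[p_j,p_{j+1}]$ has hyperbolic length at least $\frac12\log2>\frac13$.

\emph{Step 1: the variation of the cross-ratio.} Let $\|q\|\le1$. Let $h_t$ be the solution of $\Schw(h_t)=tq$ that has the same $2$-jet as the identity at $p_1$. For $|t|<\sigma(\Omega)$ the map $h_t$ is injective, so the cross-ratio $\mathrm{cr}(t)$ of the four points $h_t(p_i)$ is a holomorphic function omitting $0$ and $1$. The value $\mathrm{cr}(0)$ lies in a fixed compact subset of $\C\setminus\{0,1\}$. By the Schwarz lemma, $|\mathrm{cr}'(0)|\lesssim1/\sigma(\Omega)$.

The function $V=\partial_th_t|_{t=0}$ satisfies $V'''=q$, so $V(p)=\frac12\int_{p_1}^p(p-z)^2q(z)\,dz$. We have $\mathrm{cr}'(0)=\sum_ia_iV(p_i)$, where the $a_i$ are the partial derivatives of the cross-ratio at $(p_1,\dots,p_4)$ and $|a_i|\asymp1$. Define $k$ on $\gamma$ by
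\[
k(z)=\frac12\sum_{i>j}a_i(z-p_i)^2\quad\text{on }[p_j,p_{j+1}],\qquad k=0\quad\text{outside }[p_1,p_4].
\]
M\"obius invariance of the cross-ratio gives $\sum_{i=1}^4a_i(z-p_i)^2\equiv0$, so $k$ is continuous. We have shown that, for every $q$ of finite norm,
\begin{equation}\label{eq:functional}
\Big|\int_\gamma kq\,dz\Big|\lesssim\frac{\|q\|}{\sigma(\Omega)}.
\end{equation}

\emph{Step 2: the kernel varies slowly.} Let $f\colon\Sigma\to\Omega$ parametrize $\gamma$, and put $v=(k\circ f)/f'$ on $\R$. Since $|k|\gtrsim1$ on $\gamma\cap A$,
\[
\|v\|_{L^1}=\int_\gamma|k|\lambda\,ds\gtrsim\int_{\gamma\cap A}\lambda\,ds .
\]
On each of the three intervals, $v$ has the form $P(f)/f'$ with $P$ a polynomial of degree at most $2$. It therefore solves $v'''+2\varphi v'+\varphi'v=0$, where $\varphi=\Schw(f)$. By the Kraus--Nehari bound and Cauchy's estimate, $|\varphi|+|\varphi'|\le C$ on $\R$.

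On an interval $I$ of length between $\frac13$ and $1$, the solutions of such equations satisfy $\int_I|v'|\lesssim\int_I|v|$. Indeed, the solutions of unit $C^2$-norm are bounded in $C^3$, so by compactness their $L^1$-norms are bounded below. Subdividing the three intervals, we get $\|v'\|_{L^1}\le C_1\|v\|_{L^1}$ with $C_1$ universal.

\emph{Step 3: the choice of $q$.} Put $\tau=1/(2C_1)$ and $G(\zeta)=e^{-\zeta^2/\tau^2}/(\tau\sqrt\pi)$. Then
\[
\|G*v-v\|_{L^1}\le\tau\|v'\|_{L^1}\le\tfrac12\|v\|_{L^1}.
\]
Let $\omega=\overline v/|v|$, extended by $0$ where $v=0$. The function $G*\omega$ is entire, and it is bounded on $\Sigma$ by $e^{\pi^2/(4\tau^2)}$. Define $q$ by $(q\circ f)f'^2=G*\omega$. Then $\|q\|\lesssim1$, and
\[
\Big|\int_\gamma kq\,dz\Big|=\Big|\int_\R v\,(G*\omega)\Big|=\Big|\int_\R(G*v)\,\omega\Big|\ge\tfrac12\|v\|_{L^1}.
\]
The statement follows from \eqref{eq:functional}.
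\end{proof}

\section{A weighted barycentric reflection}\label{sec:barycenter}

Fix $X\in\QF(S)$ and write $M=M(\Omega^+)$. This section is devoted to the following result.

\begin{theorem}\label{thm:reflection}
There is a $\Gamma$-equivariant diffeomorphism $F\colon\Omega^-\to\Omega^+$ with $U(F(w),w)\|dF_w\|\lesssim M$ for all $w$. Hence some Bers metric $g$ with holonomy $X$ satisfies $R(g)\gtrsim1/M$.
\end{theorem}

Let $\nu_w$ be the harmonic measure of $\Omega^-$ at $w$. For $z\in\Omega^+$ and $\xi\in\Lambda$, let $\ee(z,\xi)$ be the unit vector at $z$ that points to $\xi$. Put
\[
E(z,w):=\int_\Lambda\ee(z,\xi)\,d\nu_w(\xi),\qquad K_w:=\{z\in\Omega^+\ |\ |E(z,w)|\le\tfrac14\}.
\]
The Douady--Earle reflection sends $w$ to the zero of $E(\cdot,w)$. When $\nu_w$, seen from $z$, is close to a pair of opposite atoms, the derivative $\nabla_zE$ is almost singular and the zero can move very fast. We correct this by giving $\xi$ a weight that increases slightly as $z$ moves away from $\xi$.

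\subsection{The set of approximate barycenters}

For a vector $u$ at $z$ we have
\begin{equation}\label{eq:hess}
\nabla_u\ee=-\big(u-\inner{u,\ee}\ee\big).
\end{equation}
The logarithm of the Poisson kernel has gradient of norm $1$. Thus $\|\nabla_zE\|\le1$ and $\|\nabla_wE\|\le1$.

Since $\nu_w$ has no atoms, on large circles about a fixed point of $\Omega^+$ the field $E(\cdot,w)$ is uniformly close to the inward unit normal. By Harnack's inequality this holds locally uniformly in $w$. In particular, the sets $K_w$ are compact, locally uniformly in $w$.

\begin{lemma}\label{lem:core}
We have $U(\cdot,w)\lesssim M$ on $K_w$, and $\int_{\gamma\cap K_w}U(\cdot,w)\,ds\lesssim M$ for every geodesic $\gamma$ of $\Omega^+$.
\end{lemma}
\begin{proof}
Normalize the coordinate at $w$, and write $\lambda=\lambda_+=2U$. It suffices to show that $\lambda(x)\lesssim M$ and $\int_{[x,y]}\lambda\,ds\lesssim M$ for all $x,y\in K_w$.

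Let $u$ be a unit vector at a point $z\in K_w$. Let $m$ be the $\nu_w$-measure of the set of $\xi$ such that $\ee(z,\xi)$ makes an angle at least $\pi/3$ with $u$. Then $\frac14\ge\inner{E,u}\ge\frac12(1-m)-m$, so $m\ge\frac16$.

On the other hand, $\nu_w$ is the equilibrium measure of $\Lambda$, so $\int\log|p-\xi|\,d\nu_w(\xi)\ge0$ for $p\in\Lambda$. Since $|p-\xi|\le4$, the disk of radius $r_0=4^{-6}$ about $p$ has measure at most $\frac17$. The set above therefore contains two points at Euclidean distance at least $r_0$.

Apply this at $x$, with $u$ pointing to $y$ (or arbitrary, if $x=y$), to get two points $a_1,a_2$. For each $i$, apply it at $y$, with $u$ pointing to $a_i$, to get two points $b_{i1},b_{i2}$. Let $\gamma_{ij}$ be the geodesic from $a_i$ to $b_{ij}$.

In a hyperbolic triangle, possibly with ideal vertices, a vertex of angle at least $\pi/3$ is within distance $2$ of the opposite side. So $x$ is within distance $2$ of the ray $[y,a_i)$, and $y$ is within distance $2$ of $\gamma_{ij}$. By convexity, the whole ray $[y,a_i)$ is within distance $2$ of $\gamma_{ij}$, and then $[x,y]$ is within distance $4$ of $\gamma_{ij}$.

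For each $z\in[x,y]$ we can choose first $i$ and then $j$ so that $|z-a_i|\ge r_0/2$ and $|z-b_{ij}|\ge r_0/2$. Let $\gamma_{ij}'$ be the part of $\gamma_{ij}$ at Euclidean distance at least $e^{-10}r_0/2$ from both endpoints. Let $B(z,5)$ be the hyperbolic ball. By \eqref{eq:koebe},
\begin{equation}\label{eq:compare}
\lambda(z)\lesssim\sum_{i,j}\int_{\gamma_{ij}'\cap B(z,5)}\lambda\,ds\qquad(z\in[x,y]).
\end{equation}

Finally, let $T(\zeta)=(\zeta-a_i)/(\zeta-b_{ij})$. On $\gamma'_{ij}$ we have $|T|\asymp1$ and
\[
|T|\,(\lambda_{T(\Omega^+)}\circ T)=\lambda\,\frac{|\zeta-a_i||\zeta-b_{ij}|}{|a_i-b_{ij}|}\gtrsim\lambda .
\]
Cover $T(\gamma'_{ij})$ by boundedly many rescaled copies of $A$. Definition \eqref{eq:M} then gives $\int_{\gamma'_{ij}}\lambda\,ds\lesssim M$. The two claims follow by evaluating \eqref{eq:compare} at $x$ and by integrating it over $[x,y]$.
\end{proof}

\subsection{A lemma on circle homeomorphisms}

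The Douady--Earle map is a local diffeomorphism by the Rad\'o--Kneser--Choquet argument. We need a form of that argument that survives a small perturbation of the measure. On $\R/2\pi\mathbb Z$ we use the measure $dm=dt/2\pi$.

\begin{lemma}\label{lem:RKC}
There is a universal $\kappa>0$ with the following property. If $\vartheta$ is a homeomorphism of $\R/2\pi\mathbb Z$ with $|\int\sin\vartheta\,dm|\le\frac12$, then $\phi=\cos\vartheta$ satisfies
\[
\Big|\int\phi\,dm\Big|+\Big|\int\phi\,e^{it}\,dm\Big|\ge\kappa\|\phi\|_{L^1}.
\]
\end{lemma}
\begin{proof}
Suppose that the left side is $o(\|\phi_n\|_{L^1})$ along a sequence $\phi_n=\cos\vartheta_n$. Let $p_n$ and $p_n'$ be the points where $\phi_n=1$ and $\phi_n=-1$. The function $\phi_n$ is positive on one open arc and negative on the complementary open arc. So it has the same sign as some $\psi_n(t)=\cos(t-t_n)-s_n$ with $|s_n|<1$.

Along a subsequence, $p_n\to p$, $p'_n\to p'$ and $\psi_n\to\psi$, and the measures $\phi_n^\pm\,dm/\|\phi_n\|_{L^1}$ converge weakly to measures $m^\pm$. Since $\int|\phi_n||\psi_n|\,dm=\int\phi_n\psi_n\,dm=o(\|\phi_n\|_{L^1})$, both $m^\pm$ are supported on the zeros of $\psi$, of which there are at most two. The difference $m^+-m^-$ annihilates $1$, $\cos t$ and $\sin t$, so it vanishes. Thus $m^+=m^-$ is an atomic measure of mass $\frac12$.

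On an arc joining $t$ to $p_n$ we have $\phi_n\ge\phi_n(t)$. Therefore $\phi_n^+(t)\dist(t,p_n)\le2\pi\|\phi_n\|_{L^1}$, and $m^+$ has no atom other than $p$. Likewise, $m^-$ has no atom other than $p'$. Hence $p=p'$. Since $|\phi_n|\le1$, the presence of an atom also forces $\|\phi_n\|_{L^1}\to0$.

Now $\sin\vartheta_n$ has constant sign on the longer arc between $p_n$ and $p'_n$, whose measure tends to $1$. Also $|\sin\vartheta_n|\ge1-|\phi_n|$. It follows that $|\int\sin\vartheta_n\,dm|\to1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reflection}}

Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac18]$ and $0$ on $[\frac14,\infty)$. For a small universal $\eps>0$, to be chosen below, define
\begin{gather*}
W(z,w):=\chi(|E(z,w)|)\,\frac{U(z,w)}M,\qquad\alpha(z,w,\xi):=\int_{[z,\xi)}W(\cdot,w)\,ds,\\
\Psi(z,w):=\int_\Lambda\big(1+\eps\,\alpha(z,w,\xi)\big)\,\ee(z,\xi)\,d\nu_w(\xi)\ \in T_z\Omega^+ .
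\end{gather*}
The support of $W(\cdot,w)$ lies in $K_w$. Hence $\alpha$ is smooth in $(z,w)$, with derivatives continuous in $\xi$, and $\Psi$ is smooth and $\Gamma$-equivariant. We will define $F(w)$ as the zero of $\Psi(\cdot,w)$.

\emph{Step 1: estimates for the weight.} Let $\widehat W=U/M$ for $z\in K_w$, and $\widehat W=0$ otherwise. By \eqref{eq:U} and the bounds on $\nabla E$, we have $W+|\nabla_zW|+|\nabla_wW|\lesssim\widehat W$. Lemma \ref{lem:core} gives
\begin{equation}\label{eq:alpha}
0\le\alpha\le C,\qquad|\nabla_w\alpha|\le C .
\end{equation}
Put $\eta=U(z,w)/M$, and let $\ee^\perp$ be a unit vector orthogonal to $\ee=\ee(z,\xi)$. We claim that the derivatives in $z$ satisfy
\begin{equation}\label{eq:alphaz}
\partial_{\ee}\alpha=-W(z,w),\qquad|\partial_{\ee^\perp}\alpha|\le C\sqrt\eta .
\end{equation}
The first identity is clear. For the second, parametrize $[z,\xi)$ by arclength $t$, and let $H(t)$ be the integral of $\widehat W$ over its initial segment of length $t$. Lemma \ref{lem:core} gives $H\le C$, and \eqref{eq:U} gives $H(t)\le\eta e^{2t}$. Rays asymptotic to $\xi$ approach each other at rate $e^{-t}$, so
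\[
|\partial_{\ee^\perp}\alpha|\lesssim\int_0^\infty H'(t)e^{-t}\,dt\le\sqrt\eta\int_{\{H>0\}}\frac{H'}{\sqrt H}\,dt\lesssim\sqrt\eta .
\]

\emph{Step 2: the derivative in $z$.} For small $\eps$, \eqref{eq:alpha} gives $|\Psi-E|\le\frac18$. At a zero of $\Psi$ we therefore have $|E|\le\frac18$ and $W=\eta$. Also $\eta\le C$ there, by Lemma \ref{lem:core}.

Let $u$ be a unit vector at $z$. For each $\xi$, write $u=\cos\theta\,\ee+\sin\theta\,\ee^\perp$. By \eqref{eq:hess} and \eqref{eq:alphaz},
\begin{align*}
-\big\langle\nabla_u\big((1+\eps\alpha)\ee\big),u\big\rangle
&\ge\sin^2\theta+\eps\eta\cos^2\theta-C\eps\sqrt\eta\,|\sin\theta\cos\theta|\\
&\ge\tfrac12\sin^2\theta+\eps\eta\big(1-\tfrac12C^2\eps\big)\cos^2\theta\ \ge\ \tfrac12\eps\eta,
\end{align*}
provided that $C^2\eps\le1$ and $\eps\eta\le1$. Integrating in $\xi$, we find that
\begin{equation}\label{eq:monotone}
-\inner{\nabla_u\Psi,u}\ge\frac{\eps\,U(z,w)}{2M}\qquad\text{whenever }\Psi(z,w)=0 .
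\end{equation}

Every zero of $\Psi(\cdot,w)$ is thus nondegenerate, of index $+1$. The field points inward on large circles, so by the Poincar\'e--Hopf theorem it has exactly one zero $F(w)$. The map $F$ is equivariant, and it is smooth with $dF=-(\nabla_z\Psi)^{-1}\nabla_w\Psi$. By \eqref{eq:alpha}, $\|\nabla_w\Psi\|\le2$ for small $\eps$. Hence \eqref{eq:monotone} gives
\[
U(F(w),w)\,\|dF_w\|\le4M/\eps .
\]

\emph{Step 3: the derivative in $w$.} Suppose that $\nabla_w\Psi$ is not invertible at a zero $(z,w)$. Then $\nabla_w\inner{\Psi,u}=0$ there, for some unit vector $u$ at $z$.

Identify $\Omega^-$ with $\D$ so that $w=0$. This gives a parametrization $\xi(t)$ of $\Lambda$ in which $\nu_w=dm$. In an orthonormal frame, the gradient of the Poisson kernel at $w$ is $(\cos t,\sin t)$. The angle $\vartheta(t)$ from $u$ to $\ee(z,\xi(t))$ is a circle homeomorphism, and $|\int\sin\vartheta\,dm|\le|E|\le\frac18$.

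Put $\phi=\cos\vartheta$. The equations $\inner{\Psi,u}=0$ and $\nabla_w\inner{\Psi,u}=0$ read
\[
\int(1+\eps\alpha)\,\phi\,dm=0,\qquad\int\big((1+\eps\alpha)e^{it}+\eps\nabla_w\alpha\big)\,\phi\,dm=0 .
\]
By \eqref{eq:alpha}, they imply $|\int\phi\,dm|+|\int\phi\,e^{it}dm|\le C\eps\|\phi\|_{L^1}$. This contradicts Lemma \ref{lem:RKC} once $C\eps<\kappa$.

All the conditions imposed on $\eps$ are universal, and we now fix it. The map $F$ is a local diffeomorphism, so it descends to a covering between the closed surfaces $\Omega^\mp/\Gamma$. Since $\Omega^\pm$ are simply connected, $F$ is a diffeomorphism. The last claim of the theorem follows from Lemma \ref{lem:lip}.\qed

\section{The invariant $M$ of a quasidisk}

Throughout this section we write $D=\pi Q/2$.

\begin{theorem}\label{thm:Mupper}
Every $Q$-quasidisk satisfies $M(\Omega)\lesssim e^{D}$.
\end{theorem}

The pointwise bound $\lambda\lesssim e^D$ on $\gamma\cap A$ comes from Mori's extremal ring \cite{Mori}, which accounts for the constant $\pi/2$. To bound the integral \eqref{eq:M} without losing a power of $Q$, we show that near-equality can occur at only a few places along $\gamma$.

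\subsection{The flat metric of Mori's ring}

\begin{lemma}\label{lem:flat}
For $u,v>0$ there is $k>0$ such that the metric $\rho=k\,|\zeta(\zeta-u)(\zeta+v)|^{-1/2}$ has the following properties.
\begin{enumerate}
\item Every Jordan curve separating $\{u,-v\}$ from $\{0,\infty\}$ has length at least $2\pi$.
\item The total area is at most $\pi^2$.
\item If the total area is at least $\pi^2/4$, then $u\asymp v$ and $k\asymp\sqrt u$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Schwarz--Christoffel formula, $\rho$ makes $\CP$ the double of a rectangle with vertices $0,u,\infty,-v$. Choose $k$ so that its sides $a,b$ satisfy $a^2+b^2=\pi^2$. The area is then $2ab\le\pi^2$.

The double is the quotient of $\C$ by the maps $z\mapsto\pm z+2ma+2inb$, with $m,n\in\mathbb Z$. A curve as in (1) encloses two vertices, and it separates the endpoints of each side. So it lifts to a path whose endpoints differ by $2ma+2inb$ with $m$ and $n$ odd. This proves (1).

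In (3), the ratio $a/b$ is bounded above and below, hence so is $v/u$. By scaling, $k/\sqrt u$ is a positive continuous function of $v/u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Mupper}}

Assume that $0,\infty\in\partial\Omega$, and let $f\colon\Sigma\to\Omega$ parametrize the geodesic $\gamma$ from $0$ to $\infty$. Let $\Phi$ be a $Q$-quasiconformal map of $\CP$ that fixes $0$ and $\infty$ and sends $\Omega$ to the upper half-plane.

For each integer $n$, choose a maximal subset
\[
Z_n\subset\{z\in\gamma\cap A\ |\ e^n\le\lambda(z)<e^{n+1}\}
\]
whose points have mutual hyperbolic distances at least $2$. Since $\lambda\ge\frac14$ on $\gamma\cap A$,
\begin{equation}\label{eq:sum}
\int_{\gamma\cap A}\lambda\,ds\lesssim\sum_{n\ge-2}e^n\,\#Z_n .
\end{equation}
The open unit balls about the points of $Z_n$ are disjoint. By \eqref{eq:koebe}, they have Euclidean area $\gtrsim e^{-2n}$ and lie in $\{|z|\le2e^2\}$. Hence $\#Z_n\lesssim e^{2n}$.

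Put $n_0=2+2\pi^2$. By the last estimate, the terms of \eqref{eq:sum} with $n<\max(D/3,4n_0)$ contribute $\lesssim e^D$. From now on, fix $n\ge\max(D/3,4n_0)$ with $Z_n\ne\emptyset$, and set
\[
r=e^{n_0-n},\qquad t=1+D-\log(1/r).
\]
Then $r<\frac18$ and $\log(1/r)\ge D/4$. We will prove that
\begin{equation}\label{eq:count}
t\ge1\qquad\text{and}\qquad\#Z_n\lesssim t^2 .
\end{equation}
This implies the theorem, because $\sum_{n\le D+n_0}e^n(1+D+n_0-n)^2\lesssim e^D$.

\emph{Step 1: short crosscuts.} For $z=f(x)\in Z_n$, let $\Delta_z$ be the closed Euclidean disk of radius $r$ about $z$. Consider the images under $f$ of the vertical segments of $\Sigma$ over $(x-1,x+1)$. Each of these crosscuts joins the two arcs of $\partial\Omega\setminus\{0,\infty\}$. By \eqref{eq:koebe}, each contains a point within $e^{2-n}$ of $z$.

The crosscuts that leave $\Delta_z$ therefore have modulus at most $2\pi/(n_0-2)=1/\pi$, and they lie over a set of measure at most $1$. Hence the family $\mathcal F_z$ of those contained in $\Delta_z$ has $\Mod\mathcal F_z\ge1/\pi$. For distinct $z\in Z_n$, these families sweep out disjoint sets.

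\emph{Step 2: a measure attached to each point.} By Step 1, $\Phi(\Delta_z)$ contains real points $u>0$ and $-v<0$. Let $\rho_z$ be the corresponding metric of Lemma \ref{lem:flat}, and define
\[
\mathfrak a_z(B):=\frac Q{2\pi}\iint_{\Phi(B)}\rho_z^2 .
\]
This measure has total mass at most $D$. If the curves of a family $\mathcal F$ lie in $B$ and their images have $\rho_z$-length at least $\ell$, then
\begin{equation}\label{eq:lengtharea}
\mathfrak a_z(B)\ge\frac{\ell^2}{2\pi}\Mod\mathcal F .
\end{equation}
Applying Lemma \ref{lem:flat}(1) to the circles about $z$, we get
\begin{equation}\label{eq:annulus}
\mathfrak a_z(\{r_1<|\zeta-z|<r_2\})\ge\log(r_2/r_1)\qquad(r\le r_1\le r_2\le1).
\end{equation}
In particular $\log(1/r)\le D$, that is, $t\ge1$.

The total mass of $\mathfrak a_z$ is also at least $\log(1/r)\ge D/4$, so Lemma \ref{lem:flat}(3) applies. It applies to every possible choice of $u$ and $v$. Hence there are a universal integer $N$ and an integer $j=j(z)$ such that all the real points $\zeta$ of $\Phi(\Delta_z)$ satisfy $|\log|\zeta|-j|\le N-1$. We fix such a $j$ and call it the \textbf{type} of $z$. Moreover,
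\begin{equation}\label{eq:cyl}
\rho_z(\zeta)\gtrsim1/|\zeta|\qquad\text{on }B_j:=\{|\log|\zeta|-j|\le N\}.
\end{equation}

We will use the following observation three times.
\begin{itemize}
\item[($*$)] Let $\beta$ be a crosscut in $\mathcal F_z$, or a circle separating $\Delta_z$ from $\{0,\infty\}$. Then $\Phi(\beta)\cap B_{j(z)}$ has length at least $1$ in the metric $|d\zeta|/|\zeta|$.
\end{itemize}
Indeed, the closure of $\Phi(\beta)$ meets both real half-axes, so its diameter in this metric is at least $\pi$. It also contains a point with $|\log|\zeta|-j|\le N-1$. For a crosscut, take an endpoint. For a circle, note that a Jordan curve enclosing $u$ but not $0$ must meet $\{|\zeta|=u\}$.

\emph{Step 3: there are $\lesssim t$ types.} Cover $A$ by boundedly many sets of diameter at most $\frac18$, and sort the types modulo $2N+1$. It is then enough to bound the number $m$ of points $z_1,\dots,z_m\in Z_n$ with $|z_i-z_1|\le\frac18$ and with pairwise disjoint rings $B_{j(z_i)}$.

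Let $B=\{\frac14<|\zeta-z_1|<\frac12\}$. It is disjoint from $\{r<|\zeta-z_i|<\frac18\}$, so \eqref{eq:annulus} gives $\mathfrak a_{z_i}(B)\le t+\log8$. Let $\rho=1/|\zeta|$ on $\bigcup_iB_{j(z_i)}$, and $\rho=0$ elsewhere. By ($*$), the image of each concentric circle of $B$ has $\rho$-length at least $m$. By \eqref{eq:cyl}, $\rho^2\lesssim\sum_i\rho_{z_i}^2$. Therefore
\[
m^2\lesssim Q\iint_{\Phi(B)}\rho^2\lesssim\sum_{i=1}^m\mathfrak a_{z_i}(B)\lesssim mt,
\]
and $m\lesssim t$.

\emph{Step 4: points of the same type are close.} Let $z,z'\in Z_n$ have the same type, and suppose that $s=|z-z'|>8r$. The three annuli
\[
\{r<|\zeta-z|<s/8\},\qquad\{2s<|\zeta-z|<1\},\qquad\{r<|\zeta-z'|<s/8\}
\]
are disjoint. The second is empty if $s\ge\frac12$. In either case, by \eqref{eq:annulus}, the first two have total $\mathfrak a_z$-measure at least $\log(1/r)-\log16$. So the third has measure at most $t+\log16$.

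On the other hand, by ($*$) for $z'$ and \eqref{eq:cyl} for $z$, the images of its concentric circles have $\rho_z$-length $\gtrsim1$. By \eqref{eq:lengtharea}, its measure is $\gtrsim\log(s/8r)$. We conclude that $|z-z'|\le re^{Ct}$.

\emph{Step 5: each type contains $\lesssim t$ points.} Fix $z\in Z_n$. By Step 4, the disks $\Delta_{z'}$ with $j(z')=j(z)$ all lie in a disk about $z$ of radius $re^{Ct}$. This disk has $\mathfrak a_z$-measure at most $Ct+t$. This follows from \eqref{eq:annulus} if its radius is less than $1$, and from the bound on the total mass otherwise.

By ($*$), \eqref{eq:cyl} and \eqref{eq:lengtharea}, each of the disjoint sets swept out by the families $\mathcal F_{z'}$ has $\mathfrak a_z$-measure $\gtrsim1$. So there are $\lesssim t$ such points $z'$. Together with Step 3, this proves \eqref{eq:count}.\qed

\subsection{An extremal quasidisk}

\begin{prop}\label{prop:example}
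For every $Q\ge1$ there is a $Q$-quasidisk with $M(\Omega)\gtrsim e^D$.
\end{prop}
\begin{proof}
If $e^D<128$, take a half-plane. Otherwise, consider the metric of Lemma \ref{lem:flat} with $u=v=1$, which is the double of a square with diagonal $\pi$. Remove the diagonal from $0$ to $\infty$ in one face, and the diagonal from $1$ to $-1$ in the other. What remains is a flat cylinder of circumference $2\pi$ and height $\pi/2$.

Let $\Theta$ be the $Q$-quasiconformal map of $\CP$ that fixes $0,1,\infty$ and has the Beltrami coefficient of the stretch multiplying this height by $Q$. The image of the cylinder is conformally equivalent to $\{1<|z|<e^D\}$. By \eqref{eq:teich}, the point $p=\Theta(-1)$ satisfies $|p-1|\le32e^{-D}\le\frac14$.

The Euclidean segment from $1$ to $p$ contains a crosscut of one component $\Omega$ of $\CP\setminus\Theta(\R\cup\{\infty\})$, joining $\Theta(\R_{>0})$ to $\Theta(\R_{<0})$. The geodesic $\gamma$ of $\Omega$ from $0$ to $\infty$ meets this crosscut at some point $z_0$. We have $|z_0|\asymp1$, and $\lambda(z_0)\ge e^D/64$ by \eqref{eq:koebe}. Rescale so that $|z_0|=\frac32$. By \eqref{eq:koebe} again, an arc of $\gamma$ of universal hyperbolic length about $z_0$ stays in $A$, and $\lambda\gtrsim e^D$ along it.
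\end{proof}

\section{Sharp bounds for Bers slices and quasidisks}

\subsection{From quasidisks to closed surfaces}

The next proposition is a standard application of Poincar\'e series on surfaces of large injectivity radius.

\begin{prop}\label{prop:covers}
Let $\Omega$ be a $Q$-quasidisk, and let $s>\sigma(\Omega)$.
\begin{enumerate}
\item There are a closed surface $S'$ and $X'\in\QF(S')$ with $d_T(X')\le\log Q$ and $\delta(X')<s$.
\item If $\Omega$ is the domain $\Omega^+$ of $X\in\QF(S)$, then $\delta(X')<s$ for some lift $X'$ of $X$ to a finite cover.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f\colon\D\to\Omega$ be conformal. There is $\psi$ on $\D$, with $\|\psi\|<s$, such that $\Schw(f)+\psi$ is the Schwarzian of a non-injective map. By Hurwitz's theorem, this last property is open for locally uniform convergence. Replacing $\psi$ with $a^2\psi(az)$, where $a<1$ is close to $1$, does not increase its norm. We may therefore assume that $\psi$ is bounded.

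Let $G$ be the Fuchsian group of a closed surface; in case (2), take $G=f^{-1}\Gamma f$. By residual finiteness, $G$ has finite-index subgroups $G_n$ such that the injectivity radius $\iota_n$ of $\D/G_n$ tends to infinity. Put $\psi_n=\sum_{T\in G_n}T^*\psi$.

Since $\psi$ is bounded, $|\psi(z)|/\lambda_\D(z)^2=O(e^{-2\dist(0,z)})$. Each $G_n$-orbit is $2\iota_n$-separated, so at most one of its points has distance less than $\iota_n$ from $0$. By comparison with the area integral, the other points contribute $O(e^{-\iota_n})$ to $|\psi_n|/\lambda_\D^2$. Thus $\|\psi_n\|\le\|\psi\|+o(1)$, and $\psi_n\to\psi$ locally uniformly.

In case (2), put $f_n=f$. In case (1), extend $f$ to a $Q^2$-quasiconformal map of $\CP$ by quasiconformal reflection. Restrict its Beltrami coefficient to the Dirichlet domain of $G_n$ centered at $\infty$ in $\CP\setminus\overline\D$. Extend the restriction $G_n$-invariantly, and by zero on $\D$. These coefficients converge almost everywhere to that of $f$. So the suitably normalized solutions $f_n$ of the Beltrami equation converge to $f$.

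In both cases, $f_nG_nf_n^{-1}$ defines a point $X_n$ of a quasi-Fuchsian space, and $\Schw(f_n)\to\Schw(f)$ locally uniformly on $\D$. In case (1) we have $d_T(X_n)\le\frac12\log Q^2$. In case (2), $X_n$ is a lift of $X$. For large $n$, the $G_n$-invariant differential $\Schw(f_n)+\psi_n$ is the Schwarzian of a non-injective map, so it lies outside the Bers slice. Hence $\delta(X_n)\le\|\psi_n\|<s$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:midpoint} and Theorem \ref{thm:Mupper}, $M(\Omega^+)\lesssim\exp(\frac\pi2e^{d_T(X)})$. The first claim now follows from Theorems \ref{thm:reflection} and \ref{thm:source}.

For the second, put $Q=e^d$. By Propositions \ref{prop:example} and \ref{prop:upper}, some $Q$-quasidisk has $\sigma(\Omega)\lesssim e^{-\pi Q/2}$. Apply Proposition \ref{prop:covers}(1) to it.
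\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first inequality is Theorem \ref{thm:reflection}. Lifting a Bers metric to a finite cover does not change $R(g)$, so the second follows from Theorem \ref{thm:source}. Finally, \eqref{eq:sigmadelta} and Proposition \ref{prop:covers}(2) give $\inf_{X'}\delta(X')=\sigma(\Omega^+)$, so the third is Proposition \ref{prop:upper}. In particular, $R^*(X)\asymp\sigma(\Omega^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The upper bound follows from Propositions \ref{prop:example} and \ref{prop:upper}. For the lower bound, let $\Omega$ be any $Q$-quasidisk and let $s>\sigma(\Omega)$. Take $X'$ as in Proposition \ref{prop:covers}(1). By Theorem \ref{thm:A}, $s>\delta(X')\ge ce^{-\pi Q/2}$. Now let $s$ decrease to $\sigma(\Omega)$.
\end{proof}

\end{document}
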